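\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[textwidth=15cm,textheight=22.7cm,centering]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathfrak D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Lip}{Lip}

\title[Structural Stability without Generalized Hyperbolicity]{Structural Stability without Generalized Hyperbolicity for Diffeomorphisms of Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On closed manifolds, Ma\~n\'e's theorem shows that every $C^1$ structurally stable diffeomorphism is generalized hyperbolic. Tikhomirov asked whether the same holds for diffeomorphisms of Banach spaces in the uniform $C^1$ topology, and whether the answer depends on the space. We prove that the answer is negative on every nontrivial real Banach space. Structural stability in this setting is not an open property and does not imply H\"older shadowing with any exponent. On a Hilbert space, we give a counterexample which is mixing with dense periodic points, and another in which hyperbolicity fails on a bounded set of periodic sinks. We also prove that robust structural stability does imply generalized hyperbolicity for increasing diffeomorphisms of the line.
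\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The equivalence of structural stability and hyperbolicity is one of the central results of smooth dynamics. A diffeomorphism of a closed manifold is $C^1$ structurally stable if and only if it satisfies Axiom~A and the strong transversality condition. Sufficiency is due to Robbin~\cite{Rb} and Robinson~\cite{Rn}. Necessity, known as the $C^1$ stability conjecture, was proved by Ma\~n\'e~\cite{M2}. Pilyugin and Tikhomirov~\cite{PT} showed that the Lipschitz shadowing property characterizes the same class.

For diffeomorphisms of Banach spaces, Tikhomirov~\cite{T1,T2} proposed \emph{generalized hyperbolicity} as the counterpart of Axiom~A and strong transversality. It extends the notion introduced for linear operators in~\cite{BCDMP,CGP}. The stable and unstable subspaces are invariant only up to inclusion and need not depend continuously on the point. On closed manifolds, the condition is equivalent to Axiom~A and strong transversality. On Banach spaces, it is open in the uniform $C^1$ topology and implies Lipschitz shadowing and topological stability; see \cite[Theorems~3 and~11]{T1} and~\cite{T2}.

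This leads to the analogue of the stability conjecture, posed as a question in \cite[Section~2.7]{T2}:
\begin{quote}
\emph{Does structural stability in the uniform $C^1$ topology imply generalized hyperbolicity, and does the answer depend on the Banach space?}
\end{quote}
The closest earlier results concern linear maps and are positive. Messaoudi, Tofanin Neto, Saavedra and Tsokanos \cite[Theorem~3.1]{MTS} proved that an invertible operator which is strongly structurally stable under Lipschitz perturbations has the shadowing property. Pituk~\cite{P} proved that shadowing implies generalized hyperbolicity for invertible operators on separable complex Hilbert spaces. Structural stability on open manifolds has also been studied in the Whitney topology (see, e.g.,~\cite{KKN}). There, perturbations can be required to decay arbitrarily fast at infinity, which makes the problem a different one.

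In this paper, we show that, on every nontrivial real Banach space,
\begin{equation*}
\text{structural stability}\;\not\Longrightarrow\;\text{generalized hyperbolicity}.
\end{equation*}
It is classical that a hyperbolic map can be slowed down near a fixed point until its derivative is neutral there, while its topological behavior is retained; see Katok~\cite{K} and Lewowicz~\cite{L}. The resulting map is not structurally stable, because the fixed point can be made to bifurcate. We slow the map down instead along infinitely many finite orbit segments of unbounded length. This rules out uniform exponential estimates. The segments are placed so that any trajectory which meets one of them must then spend at least as long in the hyperbolic region. This property survives perturbation, and it is sufficient to make the conjugacy invertible.

The results can be listed as follows.
\begin{itemize}
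\item Every nontrivial real Banach space carries a smooth structurally stable diffeomorphism which is not generalized hyperbolic and has no H\"older shadowing.
\item Structural stability is not an open property on any such space.
\item On a Hilbert space, the failure can occur for a mixing map with dense periodic points. It can also occur on a bounded invariant set.
\item For increasing diffeomorphisms of the line, the implication becomes true if structural stability is assumed in a whole neighborhood.
\end{itemize}

We give the definitions in Section~\ref{notation}, state the theorems in Section~\ref{mainres} and prove them in Section~\ref{proofs}.

\section{Notation and definitions}\label{notation}

We write $\N=\{1,2,\dots\}$. In what follows, $X\ne\{0\}$ is a real Banach space, $I$ is the identity, and $GL(X)$ is the group of invertible bounded linear operators on~$X$. For a map $\Delta\colon X\to X$, the symbols $\|\Delta\|_\infty$ and $\Lip(\Delta)$ denote its supremum norm and its Lipschitz constant.

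Following~\cite{T1,T2}, let $\D(X)$ be the set of $C^1$ diffeomorphisms $f$ of~$X$ such that $Df$ and $D(f^{-1})$ are bounded and $Df$ is uniformly continuous. The \emph{uniform $C^1$ topology} on $\D(X)$ is given by the possibly infinite distance
\begin{equation*}
\|f-g\|_{C^1}:=\|f-g\|_\infty+\sup_{x\in X}\|Df(x)-Dg(x)\|.
\end{equation*}
If $f\in\D(X)$ and $\Lip(\Delta)\Lip(f^{-1})<1$, then $f+\Delta$ is a bi-Lipschitz homeomorphism by the contraction principle. It belongs to $\D(X)$ if $\Delta$ has a uniformly continuous derivative.

\begin{definition}[{\cite[Definition~2.1]{T2}}]\label{ghdef}
Let $f\in\D(X)$ and let $\Lambda\subset X$ satisfy $f(\Lambda)=\Lambda$. We call $f$ \emph{generalized hyperbolic on~$\Lambda$} if there are $C>0$, $\lambda\in(0,1)$ and splittings $X=E^s_x\oplus E^u_x$, $x\in\Lambda$, with projections of norm at most~$C$, such that
\begin{equation*}
Df(x)E^s_x\subset E^s_{f(x)},\qquad D(f^{-1})(x)E^u_x\subset E^u_{f^{-1}(x)},
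\end{equation*}
and, for all $n\in\N$,
\begin{equation*}
\|Df^n(x)|_{E^s_x}\|\le C\lambda^n,\qquad \|Df^{-n}(x)|_{E^u_x}\|\le C\lambda^n.
\end{equation*}
The case considered in~\cite{T2} is $\Lambda=X$, and then $f$ is simply called \emph{generalized hyperbolic}.
\end{definition}

\begin{definition}\label{stabdef}
Let $f\in\D(X)$.
\begin{enumerate}
\item[(a)] $f$ is \emph{structurally stable} if for each $\epsilon>0$ there is $\delta>0$ such that every $g\in\D(X)$ with $\|f-g\|_{C^1}<\delta$ admits a homeomorphism $H$ of~$X$ with
\begin{equation}\label{conj}
g\circ H=H\circ f\qquad\text{and}\qquad\|H-I\|_\infty\le\epsilon.
\end{equation}
\item[(b)] $f$ is \emph{strongly structurally stable} if there is $\eta>0$ such that for each $\epsilon>0$ there is $\delta>0$ with the following property: whenever $\Lip(\Delta)\le\eta$ and $\|\Delta\|_\infty\le\delta$, relations~\eqref{conj} hold for $g=f+\Delta$ and some homeomorphism~$H$.
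\item[(c)] $f$ is \emph{topologically stable} if for each $\epsilon>0$ there is $\delta>0$ such that every homeomorphism $G$ of~$X$ with $\|G-f\|_\infty\le\delta$ admits a continuous map $K$ with $f\circ K=K\circ G$ and $\|K-I\|_\infty\le\epsilon$.
\end{enumerate}
\end{definition}

Notions (a) and (c) are those of \cite[Definition~2.2]{T2}. Clearly, (b) implies~(a).

\begin{definition}
A sequence $(x_n)_{n\in\Z}$ is a \emph{$\delta$-pseudo-orbit} of~$f$ if $\|x_{n+1}-f(x_n)\|\le\delta$ for all~$n$. It is \emph{$\epsilon$-shadowed} if $\sup_n\|f^n(y)-x_n\|\le\epsilon$ for some $y\in X$. The map $f$ has the \emph{shadowing property} if for each $\epsilon>0$ there is $\delta>0$ such that all $\delta$-pseudo-orbits are $\epsilon$-shadowed. It has the \emph{H\"older shadowing property} if there are $L,\theta>0$ such that, for all small $\delta>0$, all $\delta$-pseudo-orbits are $L\delta^\theta$-shadowed.
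\end{definition}

None of these properties is affected by passing to an equivalent norm.

\section{Main results}\label{mainres}

The first theorem answers both parts of the question stated in the introduction.

\begin{theorem}\label{thm1}
On every real Banach space $X\ne\{0\}$ there are $T\in GL(X)$ and a $C^\infty$ map $\varphi\colon X\to X$, bounded together with each of its derivatives, such that the maps
\begin{equation*}
f_s:=T+s\varphi,\qquad 0\le s<2,
\end{equation*}
belong to $\D(X)$ and have the following properties.
\begin{enumerate}
\item[\rm (i)] For $0\le s\le1$, the map $f_s$ is strongly structurally stable, topologically stable and topologically conjugate to~$T$, and it has the shadowing property.
\item[\rm (ii)] The map $f_1$ is not generalized hyperbolic on~$X$, nor on any dense invariant subset of~$X$. It does not have the H\"older shadowing property.
\item[\rm (iii)] For $1<s<2$, the map $f_s$ is not structurally stable.
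\end{enumerate}
\end{theorem}

Since $\|f_s-f_1\|_{C^1}\to0$ as $s\to1$, we obtain a further difference from closed manifolds.

\begin{corollary}
For every real Banach space $X\ne\{0\}$, the set of structurally stable diffeomorphisms is not open in~$\D(X)$.
\end{corollary}

In the proof of Theorem~\ref{thm1}, the operator $T$ is hyperbolic, so that $f_1$ has only one nonwandering point. The next result shows that recurrence does not restore the implication.

\begin{theorem}\label{thm2}
If $X$ is a separable infinite-dimensional Hilbert space, then $T$ and $\varphi$ in Theorem~\ref{thm1} can be chosen so that $f_1$ is topologically mixing and has dense periodic points. In particular, $f_1$ is not generalized hyperbolic on the set of its periodic points.
\end{theorem}

The neutral orbit segments in these examples go to infinity. In infinite dimensions, this can also be avoided.

\begin{theorem}\label{thm3}
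Let $X$ be a separable infinite-dimensional Hilbert space. There are a strongly structurally stable $C^\infty$ diffeomorphism $f\in\D(X)$ and a closed bounded invariant set $\Lambda$, consisting of hyperbolic attracting periodic orbits, such that $f$ is not generalized hyperbolic on~$\Lambda$.
\end{theorem}

\begin{remark}
By the results of~\cite{MTS,P} quoted above, a strongly structurally stable invertible operator on a separable complex Hilbert space is generalized hyperbolic. Theorems~\ref{thm2} and~\ref{thm3} show that this does not extend to smooth nonlinear maps.
\end{remark}

The map $f_1$ of Theorem~\ref{thm1} lies on the boundary of the set of structurally stable diffeomorphisms. On the line, this is true of every increasing counterexample.

\begin{theorem}\label{thm4}
Let $f\in\D(\R)$ be increasing. If every diffeomorphism in some neighborhood of~$f$ in $\D(\R)$ is structurally stable, then $f$ is generalized hyperbolic.
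\end{theorem}

\begin{remark}
We do not know whether Theorem~\ref{thm4} extends to higher dimensions. We also do not address the other question of~\cite{T2}, namely whether generalized hyperbolicity always implies structural stability.
\end{remark}

\section{Proof of the main results}\label{proofs}

We begin with the construction used in Theorems~\ref{thm1} and~\ref{thm2} and with some auxiliary propositions.

Fix an odd $C^\infty$ function $\psi\colon\R\to\R$, supported in $[-1,1]$, such that $t-\psi(t)$ vanishes to infinite order at~$0$ and
\begin{equation*}
|\psi'(t)|<1\qquad\text{for }t\ne0.
\end{equation*}
Then $|\psi|\le1/2$. The function $\beta(t):=\psi(t)/t$ is smooth and even, $\beta(0)=1$, and $|\beta(t)|<1$ for $t\ne0$. On any real Hilbert space, put
\begin{equation*}
b(v):=\beta(\|v\|)\,v.
\end{equation*}
Both $v\mapsto\beta(\|v\|)$ and $b$ are $C^\infty$ maps with bounded derivatives, supported in the unit ball, and $Db(0)=I$. For $0<\epsilon\le1/2$, define
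\begin{equation}\label{omega}
\kappa(\epsilon):=\sup_{t\ge\epsilon/4}\max\{|\psi'(t)|,|\beta(t)|\}<1,
\qquad
\omega(\epsilon):=\frac{1+\kappa(\epsilon)}2\,\epsilon<\epsilon.
\end{equation}

\begin{proposition}\label{prop1}
Let $S$ be a subset of a Hilbert space whose points are at mutual distance at least~$8$, and let $B(v):=\sum_{q\in S}b(v-q)$. Then $\|B\|_\infty\le1/2$, $\Lip(B)\le1$, and
\begin{equation*}
\|B(v)-B(w)\|\le\omega(\epsilon)\qquad\text{whenever }\|v-w\|\le\epsilon\le1/2.
\end{equation*}
\end{proposition}

\begin{proof}
The summands have disjoint supports. For $v\ne0$, the operator $Db(v)$ multiplies $v$ by $\psi'(\|v\|)$ and vectors orthogonal to~$v$ by $\beta(\|v\|)$. This gives the first two claims. It also shows that $\|DB\|\le\kappa(\epsilon)$ outside the balls of radius $\epsilon/4$ about the points of~$S$. The segment $[v,w]$ meets at most one of these balls, in a piece of length $l\le\epsilon/2$. Hence $\|B(v)-B(w)\|\le l+\kappa(\epsilon)(\epsilon-l)\le\omega(\epsilon)$.
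\end{proof}

Assume now that $X=M\oplus N$, where $M$ and $N$ are closed subspaces and $N\ne\{0\}$ is a Hilbert space. Let $P$ and $Q$ be the projections onto $M$ and~$N$, and assume that $\|x\|=\max\{\|Px\|,\|Qx\|\}$. Let $V\colon N\to N$ be a linear isometry, not necessarily onto, and let $T\in GL(X)$ satisfy
\begin{equation}\label{Tdef}
T(M)\subset M,\quad \|T|_M\|\le\tfrac12,\qquad TVv=2v\ \text{ and }\ QTv=2V^*v\quad\text{for }v\in N.
\end{equation}
Put $W:=(I-VV^*)Q$, so that $\ker W=M\oplus V(N)$.

Choose a unit vector $e\in N$. For $k\in\N$ and $0\le i\le2k$, set
\begin{equation*}
c_k:=2^{k+4}(1+2^{-k}),\qquad e_{k,i}:=V^{2k-i}e,\qquad q_{k,i}:=2^ic_ke_{k,i}.
\end{equation*}
The numbers $c_k$ satisfy
\begin{equation}\label{sep}
|c_k-2^rc_l|\ge8\qquad\text{for }k,l\in\N,\ r\in\Z,\ (l,r)\ne(k,0).
\end{equation}
Indeed, the left-hand side equals $2^{k+4}|1+2^{-k}-2^{r'}(1+2^{-l})|$, where $r'=r+l-k$. The last factor exceeds $1/4$ if $r'\ne0$, and it is at least $2^{-k-1}$ if $r'=0$ and $l\ne k$. In particular, the norms of any two of the points $q_{k,i}$ differ by at least~$8$. Define
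\begin{equation}\label{phidef}
S:=\{q_{k,i}:k\in\N,\ 0\le i<k\},\qquad \varphi(x):=-V^*B(Qx),\qquad f_s:=T+s\varphi,
\end{equation}
where $B\colon N\to N$ is the map of Proposition~\ref{prop1}. By~\eqref{Tdef},
\begin{equation*}
T^{-1}f_s(x)=x-\tfrac s2VV^*B(Qx).
\end{equation*}
Therefore $f_s\in\D(X)$ for $0\le s<2$, and $\Lip(f_s^{-1})\le2\|T^{-1}\|$ for $0\le s\le1$. Put
\begin{equation*}
\eta:=\min\Bigl\{\frac18,\frac1{4\|T^{-1}\|}\Bigr\},\qquad
Z:=\{x\in X:\operatorname{dist}(Qx,S)\le2\}.
\end{equation*}
A map $g=f_s+\Delta$ with $0\le s\le1$ and $\Lip(\Delta)\le\eta$ will be called \emph{admissible}. Admissible maps are homeomorphisms of~$X$.

The next proposition shows that every visit to~$Z$ is compensated.

\begin{proposition}\label{prop2}
Let $(x_n)_{n\in\Z}$ be a $1$-pseudo-orbit of~$T$. For every $n\in\Z$ there is $m\in\N$ such that at most $m/2$ of the terms $x_n,\dots,x_{n+m-1}$ lie in~$Z$.
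\end{proposition}

\begin{proof}
If $x_n\notin Z$, take $m=1$. Otherwise, $\|Qx_n-q_{k,i}\|\le2$ for some $k$ and $i<k$. We have $QT=2V^*Q$ and $2V^*q_{k,r}=q_{k,r+1}$ for $r<2k$. Induction therefore gives
\begin{equation*}
\|Qx_{n+j}-q_{k,i+j}\|\le3\cdot2^j-1,\qquad 0\le j\le2k-i.
\end{equation*}
Suppose that $x_{n+j}\in Z$ for such a~$j$, say $\|Qx_{n+j}-q_{l,r}\|\le2$ with $r<l$. Comparing norms, we get $|2^{i+j}c_k-2^rc_l|\le2^{j+2}$. By~\eqref{sep}, this forces $l=k$ and $r=i+j$, so that $j<k-i$. Thus $m=2k-i$ has the required property.
\end{proof}

We shall single out shadowing trajectories by requiring their displacement to lie in $\ker W=M\oplus T^{-1}(N)$. This normalization is due to Bernardes and Messaoudi~\cite{BM}. The following invariant cone argument yields both uniqueness and continuous dependence.

\begin{proposition}\label{prop3}
Let $g$ be admissible and let $(x_n)_{n\in\Z}$ be a $1$-pseudo-orbit of~$T$. Let $y^j,z^j\in X$, $j\in\N$. Suppose that, for every $n\in\Z$,
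\begin{equation*}
\limsup_{j\to\infty}\max\{\|g^n(y^j)-x_n\|,\|g^n(z^j)-x_n\|\}<1
\end{equation*}
and $W(g^n(y^j)-g^n(z^j))\to0$ as $j\to\infty$. Then $y^j-z^j\to0$.
\end{proposition}

\begin{proof}
Put $u^j_n:=g^n(y^j)-g^n(z^j)$. By a diagonal argument, every subsequence has a further subsequence along which all the limits
\begin{equation*}
\sigma_n:=\lim_j\|Pu^j_n\|,\qquad \tau_n:=\lim_j\|Qu^j_n\|,\qquad n\in\Z,
\end{equation*}
exist. Then $d_n:=\max\{\sigma_n,\tau_n\}\le2$, and it suffices to prove that $d_0=0$.

By~\eqref{Tdef}, every $u\in X$ satisfies
\begin{equation*}
PTu=TPu+PTWu\qquad\text{and}\qquad\|QTu\|\ge2\|Qu\|-2\|Wu\|.
\end{equation*}
Let $\iota_n:=1$ if $x_n\in Z$, and $\iota_n:=0$ otherwise. If $\iota_n=0$, then $\varphi$ vanishes on the unit ball about~$x_n$. Moreover, $P\varphi=0$ and $\|\varphi(y)-\varphi(z)\|\le\|Q(y-z)\|$. Passing to the limit, we obtain
\begin{equation}\label{cone}
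\sigma_{n+1}\le\tfrac12\sigma_n+\tfrac18d_n,\qquad
\tau_{n+1}\ge(2-\iota_n)\tau_n-\tfrac18d_n.
\end{equation}
Suppose that $\tau_n\ge\sigma_n$ for some~$n$. Then
\begin{equation*}
\tau_{n+1}\ge\bigl(\tfrac{15}8-\iota_n\bigr)\tau_n\ge\tfrac58\tau_n\ge\sigma_{n+1},
\end{equation*}
so the same inequalities hold at all later times. With $m$ as in Proposition~\ref{prop2},
\begin{equation*}
\tau_{n+m}\ge\bigl(\tfrac78\cdot\tfrac{15}8\bigr)^{m/2}\tau_n\ge\tfrac54\tau_n.
\end{equation*}
This step can be repeated indefinitely, and the sequence $(d_n)$ is bounded. Hence $\tau_n=\sigma_n=0$. It follows that $d_n=\sigma_n$ for every $n\in\Z$. Now~\eqref{cone} gives $d_{n+1}\le\frac58d_n$ for all~$n$, and so $d_0\le2(5/8)^n$ for all $n\in\N$.
\end{proof}

Let $g$ be admissible and $0<\epsilon\le1/2$. We call a sequence $(x_n)_{n\in\Z}$ \emph{$\epsilon$-adapted to~$g$} if it is a $1$-pseudo-orbit of~$T$ and the maps
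\begin{equation*}
r_n(u):=g(x_n+u)-x_{n+1}-Tu
\end{equation*}
satisfy
\begin{equation}\label{adapted}
\|Pr_n(u)\|\le\epsilon/2,\qquad\|Qr_n(u)\|\le\epsilon\qquad\text{for }\|u\|\le\epsilon,\ n\in\Z.
\end{equation}

\begin{proposition}\label{prop4}
Let $g$ be admissible and $0<\epsilon\le1/2$.
\begin{enumerate}
\item[\rm (a)] If $(x_n)_{n\in\Z}$ is $\epsilon$-adapted to~$g$, then there is a unique $y\in X$ such that
\begin{equation}\label{normal}
\|g^n(y)-x_n\|\le\epsilon\quad\text{and}\quad Wg^n(y)=Wx_n\qquad\text{for all }n\in\Z.
\end{equation}
\item[\rm (b)] Let $G$ be a homeomorphism of~$X$ whose orbits are all $\epsilon$-adapted to~$g$. Then there is a continuous map $H$ with $g\circ H=H\circ G$ and $\|H-I\|_\infty\le\epsilon$. If, in addition, $G$ is admissible and all orbits of~$g$ are $\epsilon$-adapted to~$G$, then $H$ is a homeomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
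(a) Uniqueness follows from Proposition~\ref{prop3} applied to constant sequences $y^j$ and~$z^j$. For existence, fix $m\in\N$. Let $\mathcal B$ be the set of finite sequences $u=(u_n)_{|n|\le m}$ in $\ker W$ with $\|u_n\|\le\epsilon$. It is complete for the distance given by the norm $\max_n(3/2)^n\|u_n\|$. Define $\Gamma u$ by $P(\Gamma u)_{-m}=0$, $Q(\Gamma u)_m=0$ and, for $-m\le n<m$,
\begin{equation*}
P(\Gamma u)_{n+1}=TPu_n+Pr_n(u_n),\qquad
Q(\Gamma u)_n=\tfrac12V\bigl(Qu_{n+1}-Qr_n(u_n)\bigr).
\end{equation*}
By~\eqref{adapted}, $\Gamma$ maps $\mathcal B$ into itself. Since $\Lip(Pr_n)\le1/8$ and $\Lip(Qr_n)\le9/8$,
\begin{equation*}
\Lip(\Gamma)\le\max\bigl\{\tfrac32\bigl(\tfrac12+\tfrac18\bigr),\ \tfrac12\bigl(\tfrac23+\tfrac98\bigr)\bigr\}<1.
\end{equation*}
By~\eqref{Tdef}, the fixed point $u$ of $\Gamma$ satisfies $u_{n+1}=Tu_n+r_n(u_n)$, that is,
\begin{equation*}
x_{n+1}+u_{n+1}=g(x_n+u_n),\qquad -m\le n<m.
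\end{equation*}
Thus $y^m:=x_0+u_0$ satisfies~\eqref{normal} for $|n|\le m$. Applying Proposition~\ref{prop3} to arbitrary pairs of subsequences, we see that $(y^m)$ is a Cauchy sequence. Its limit satisfies~\eqref{normal}.

(b) Let $H(x)$ be the point given by (a) for the sequence $x_n=G^n(x)$. Then $\|H-I\|_\infty\le\epsilon$, and uniqueness gives $g\circ H=H\circ G$. If $x^j\to x$, then $G^n(x^j)\to G^n(x)$ for each~$n$. Hence Proposition~\ref{prop3} applies with $x_n=G^n(x)$, $y^j=H(x^j)$ and $z^j=H(x)$, and it shows that $H$ is continuous.

Under the additional assumption, we may interchange $g$ and $G$ and obtain a continuous map~$K$. The conditions
\begin{equation*}
\|g^n(y)-G^n(x)\|\le\epsilon,\qquad Wg^n(y)=WG^n(x),\qquad n\in\Z,
\end{equation*}
are equivalent both to $y=H(x)$ and to $x=K(y)$. Therefore $K=H^{-1}$.
\end{proof}

Two more propositions are needed for Theorem~\ref{thm3}. They concern a product of one-dimensional Morse--Smale maps followed by a permutation of the coordinates. Tikhomirov~\cite{T2} proved structural stability for such products without a permutation, also by means of a normalization with a cutoff function. Since we need the permutation, we give a direct proof.

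Let $a\colon\R\to\R$ be an odd $C^\infty$ function such that $1/2\le a'\le2$, $a'=2$ on $[-10,10]$, and $a'=1/2$ outside $(-11,11)$. Its fixed points are $0$ and $\pm p$, where $p\ge30$. Put
\begin{equation*}
\chi(t):=\operatorname{sgn}(t)\min\{\max\{|t|-1,0\},4\}.
\end{equation*}
The \emph{defect} of a real sequence $z=(z_n)$ is the sequence $(z_{n+1}-a(z_n))$.

Let $z$ be a $\frac18$-pseudo-orbit of~$a$, and put
\begin{equation*}
\nu:=\inf\{n\in\Z:|z_n|\ge2\}\in\Z\cup\{\pm\infty\}.
\end{equation*}
If $|z_n|\ge1/4$, then $z_{n+1}$ has the same sign as $z_n$ and $|z_{n+1}|\ge\min\{2|z_n|-\frac18,19\}$. It follows that
\begin{equation}\label{zones}
|z_n|<\tfrac12\ \ (n\le\nu-4),\qquad |z_n|\le\tfrac{33}8\ \ (n\le\nu),\qquad |z_n|\ge15\ \ (n\ge\nu+3),
\end{equation}
and that $|z_{\nu-3}|<3/5$ if $\nu$ is finite. For a real sequence~$w$, we write $w\sim z$ if
\begin{equation*}
\sup_n|w_n-z_n|\le\tfrac14\qquad\text{and}\qquad\sum_{n\in\Z}\bigl(\chi(w_n)-\chi(z_n)\bigr)=0.
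\end{equation*}
By~\eqref{zones}, only terms with $|n-\nu|\le3$ can be nonzero. On $\frac18$-pseudo-orbits, this relation is symmetric and invariant under shifts of the index.

\begin{proposition}\label{prop5}
There are $C_0\ge1$ and $\delta_0\in(0,1/16]$ with the following properties.
\begin{enumerate}
\item[\rm (a)] Let $z$ be a $\frac18$-pseudo-orbit of~$a$, let $L\ge3$, and suppose that $|w_n-z_n|\le1/2$ and $|\tilde w_n-z_n|\le1/2$ for $|n|\le L$. Put $u:=w-\tilde w$, and let $(\zeta_n)$ be the difference of the defects of $w$ and~$\tilde w$. Then, for $|n|\le L$,
\begin{equation}\label{window}
|u_n|\le C_0\Bigl(\sum_{m=-L}^{L-1}2^{-|n-m|}|\zeta_m|+2^{|n|-L}(|u_{-L}|+|u_L|)+\Theta\Bigr).
\end{equation}
Here $\Theta:=\bigl|\sum_{|m-\nu|\le3}(\chi(w_m)-\chi(\tilde w_m))\bigr|$ if $|\nu|\le L-3$, and $\Theta:=0$ otherwise.
\item[\rm (b)] If $z$ is a $\delta_0$-pseudo-orbit of~$a$ and $\sup_n|\xi_n|\le\delta_0$, then there is a unique $w\sim z$ with defect~$\xi$. If $w\sim z$ and $\tilde w\sim z$, then, in the notation of {\rm(a)},
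\begin{equation}\label{green}
|u_n|\le C_0\sum_{m\in\Z}2^{-|n-m|}|\zeta_m|,\qquad n\in\Z.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $-L\le n<L$, the mean value theorem gives $u_{n+1}=A_nu_n+\zeta_n$ with $1/2\le A_n\le2$. By~\eqref{zones}, $A_n=2$ for $n\le\nu$ and $A_n=1/2$ for $n\ge\nu+3$. Let $\nu':=\nu$ if $|\nu|\le L-3$, let $\nu':=L$ if $\nu>L-3$, and let $\nu':=-L$ if $\nu<-L+3$. Solve the recurrence forward and backward from~$\nu'$. All but at most five of the factors $A_n$ or $A_n^{-1}$ which occur equal $1/2$, and the others are at most~$2$. Hence, with an absolute constant~$C_1$,
\begin{equation}\label{outward}
|u_n|\le C_1\Bigl(2^{-|n-\nu'|}|u_{\nu'}|+\sum_{m=-L}^{L-1}2^{-|n-m|}|\zeta_m|\Bigr).
\end{equation}
This proves~\eqref{window} if $\nu'=\pm L$.

Let $|\nu|\le L-3$. For $|m-\nu|\le3$, we have $\chi(w_m)-\chi(\tilde w_m)=\gamma_mu_m$, where $0\le\gamma_m\le1$ and $\gamma_\nu=1$. Since the numbers $A_n$ are positive, the recurrence gives
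\begin{equation}\label{phase}
\Bigl|\sum_{|m-\nu|\le3}\gamma_mu_m-\gamma u_\nu\Bigr|\le C_2\sum_{m=\nu-3}^{\nu+2}|\zeta_m|
\end{equation}
for some $\gamma\ge1$ and an absolute constant~$C_2$. Thus $|u_\nu|$ is at most $\Theta$ plus the right-hand side of~\eqref{phase}. Substitution in~\eqref{outward} gives~\eqref{window}.

(b) If $w\sim z$ and $\tilde w\sim z$, then $\Theta=0$ and $u$ is bounded. Letting $L\to\infty$ in~\eqref{window}, we obtain~\eqref{green}, and hence uniqueness.

For existence, let $\zeta$ be the difference between $\xi$ and the defect of~$z$, so that $|\zeta_n|\le2\delta_0$. If $\nu=+\infty$, take $w_n=z_n-\sum_{m\ge n}2^{n-m-1}\zeta_m$. If $\nu=-\infty$, take $w_n=z_n+\sum_{m<n}2^{m-n+1}\zeta_m$.

Suppose that $\nu$ is finite. Put $t_0:=1/(16C_1)$, and require $6\delta_0\le t_0$ and $12C_2\delta_0<t_0$. For $|t|\le t_0$, let $w^t$ be the sequence with defect $\xi$ and $w^t_\nu=z_\nu+t$. We claim that $|w^t_n-z_n|\le1/8$ for all~$n$. This follows by induction on $|n-\nu|$. Indeed, since $a$ and $a^{-1}$ are $2$-Lipschitz, the difference at the next index is at most~$1/2$, and then the argument for~\eqref{outward} improves this bound to $C_1(t_0+6\delta_0)\le1/8$. The sum $\sum_n(\chi(w^t_n)-\chi(z_n))$ is continuous in~$t$. By~\eqref{phase}, it is positive at $t_0$ and negative at $-t_0$. It therefore vanishes for some~$t$.
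\end{proof}

Let $\pi$ be a permutation of a countable set~$J$, and define $F\colon\ell^2(J)\to\ell^2(J)$ by
\begin{equation}\label{Fdef}
F(x)_{\pi(j)}:=a(x_j-p)+p,\qquad j\in J.
\end{equation}
Then $F(0)=0$, and $F$ is a $C^\infty$ element of $\D(\ell^2(J))$ with $\Lip(F^{-1})\le2$.

\begin{proposition}\label{prop6}
The map $F$ is strongly structurally stable.
\end{proposition}

\begin{proof}
Let $G=F+\Delta$, where
\begin{equation*}
\Lip(\Delta)\le\eta_0:=\frac1{14C_0},\qquad\|\Delta\|_\infty\le\delta\le\min\Bigl\{\delta_0,\frac1{24C_0}\Bigr\}.
\end{equation*}
To a sequence $x=(x_n)_{n\in\Z}$ in $\ell^2(J)$ we associate the real sequences $z^j_n:=(x_n)_{\pi^n(j)}-p$, $j\in J$. We write $y\sim x$ if, for each~$j$, the associated real sequences are related.

Let $x$ be a $\delta$-pseudo-orbit of~$F$, and let $\xi=(\xi_n)$ be a sequence in $\ell^2(J)$ with $\sup_n\|\xi_n\|\le\delta$. Apply Proposition~\ref{prop5}(b) for each~$j$, and take $\ell^2$-norms in~\eqref{green} using Minkowski's inequality. We find a unique sequence $y(\xi)\sim x$ in $\ell^2(J)$ with $y_{n+1}(\xi)-F(y_n(\xi))=\xi_n$. It satisfies
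\begin{equation*}
\sup_n\|y_n(\xi)-x_n\|\le6C_0\delta,\qquad
\sup_n\|y_n(\xi)-y_n(\xi')\|\le3C_0\sup_n\|\xi_n-\xi'_n\|.
\end{equation*}
Thus $y(0)$ is the unique $F$-orbit related to~$x$. The map $\xi\mapsto(\Delta(y_n(\xi)))_{n\in\Z}$ is a contraction, so there is also a unique $G$-orbit related to~$x$. Consequently, the relation $\sim$ defines a bijection $H$ of $\ell^2(J)$ with $G\circ H=H\circ F$ and $\|H-I\|_\infty\le6C_0\delta$.

It remains to prove that $H$ and $H^{-1}$ are continuous. Let $x,\tilde x$ be two orbits of one of the maps $F,G$, and let $y,\tilde y$ be the related orbits of the other. Suppose that $\|x_n-\tilde x_n\|\le\rho\le1/4$ for $|n|\le L$. Fix $j$, and denote the four associated real sequences by $z,\tilde z,w,\tilde w$. Proposition~\ref{prop5}(a) applies to $z$, $w$ and~$\tilde w$.

If $|\nu|\le L-3$, then $|\tilde z_{\nu-3}|<17/20$ and $|\tilde z_{\nu+3}|>14$. Hence $|\tilde z_n|<1/2$ for $n\le\nu-4$, and $|\tilde z_n|\ge19$ for $n\ge\nu+4$. The sums expressing $w\sim z$ and $\tilde w\sim\tilde z$ therefore both reduce to $|m-\nu|\le3$. In all cases, we get
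\begin{equation*}
\Theta\le\sum_{|m|\le L}|z_m-\tilde z_m|.
\end{equation*}
Put $d_n:=\|y_n-\tilde y_n\|$ and $d:=\max_{|n|\le L}(2/3)^{|n|}d_n$. Note that $d_{\pm L}\le12C_0\delta+\rho\le1$. Take $\ell^2$-norms over $j$ in~\eqref{window} and multiply by $(2/3)^{|n|}$. Since $\sum_{m\in\Z}(3/4)^{|m|}=7$, this yields
\begin{equation*}
d\le C_0\bigl(7\eta_0d+2(2/3)^L+(2L+1)\rho\bigr).
\end{equation*}
Hence $d_0\le2C_0(2(2/3)^L+(2L+1)\rho)$. Choosing first $L$ large and then $\rho$ small proves the continuity.
\end{proof}

We turn to the proofs of the theorems.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Write $X=M\oplus N$, where $\dim N=1$ and $M$ is closed, and pass to the equivalent norm $\max\{\|Px\|,\|Qx\|\}$. Then $V=I$ and $T=\frac12P+2Q$ satisfy~\eqref{Tdef}. Define $\varphi$ and $f_s$ by~\eqref{phidef}. The rest of the proof applies to any $T$ and $V$ satisfying~\eqref{Tdef}.
\medskip

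\textit{(i)} Let $0\le s\le1$ and $0<\epsilon\le1/2$, and put $\delta:=(\epsilon-\omega(\epsilon))/4$. Let $g=f_s+\Delta$ with $\Lip(\Delta)\le\eta$ and $\|\Delta\|_\infty\le\delta$. We claim that every $\delta$-pseudo-orbit $(x_n)$ of~$f_s$ is $\epsilon$-adapted to~$g$. It is a $1$-pseudo-orbit of~$T$ because $\|\varphi\|_\infty\le1/2$. Moreover,
\begin{equation*}
r_n(u)=s\bigl(\varphi(x_n+u)-\varphi(x_n)\bigr)+\Delta(x_n+u)+f_s(x_n)-x_{n+1}.
\end{equation*}
For $\|u\|\le\epsilon$, Proposition~\ref{prop1} gives
\begin{equation*}
\|Pr_n(u)\|\le2\delta\le\epsilon/2,\qquad\|Qr_n(u)\|\le\omega(\epsilon)+2\delta\le\epsilon,
\end{equation*}
which proves the claim.

Taking $\Delta=0$, we obtain the shadowing property from Proposition~\ref{prop4}(a) and topological stability from Proposition~\ref{prop4}(b). For general~$\Delta$, the orbits of both $f_s$ and $g$ are $\delta$-pseudo-orbits of~$f_s$, so they are $\epsilon$-adapted to both maps. Proposition~\ref{prop4}(b) gives a homeomorphism satisfying~\eqref{conj} with $f=f_s$. Thus $f_s$ is strongly structurally stable.

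The orbits of $T=f_0$ are $\frac12$-adapted to~$f_s$, since in this case $r_n(u)=s\varphi(x_n+u)$. The orbits of $f_s$ are $\frac12$-adapted to~$T$, since in this case $r_n(u)=-s\varphi(x_n)$. By Proposition~\ref{prop4}(b), $f_s$ and $T$ are topologically conjugate.
\medskip

\textit{(ii)} For $0\le s<2$ and $0\le i<2k$, we have $f_s(q_{k,i})=q_{k,i+1}$. Put
\begin{equation*}
\alpha_{k,i}(y):=\langle Qy-q_{k,i},e_{k,i}\rangle.
\end{equation*}
Since $Ve_{k,i+1}=e_{k,i}$, every $y$ with $\|Qy-q_{k,i}\|\le1$ satisfies
\begin{equation}\label{alpha}
\alpha_{k,i+1}(f_s(y))=
\begin{cases}
\bigl(2-s\beta(\|Qy-q_{k,i}\|)\bigr)\alpha_{k,i}(y),&0\le i<k,\\
2\alpha_{k,i}(y),&k\le i<2k.
\end{cases}
\end{equation}

Write $f=f_1$, and suppose that $f$ is generalized hyperbolic on a dense invariant set~$\Lambda$, with constants $C$ and~$\lambda$. Let $k=2m$ and $\ell_i(v):=\langle Qv,e_{k,i}\rangle$. Differentiating~\eqref{alpha}, we get $\ell_{i+1}\circ Df(q_{k,i})=\ell_i$ for $0\le i<k$. Hence, if $x\in\Lambda$ is sufficiently close to $q_{k,m}$,
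\begin{equation*}
\|\ell_m-\ell_{2m}\circ Df^m(x)\|\le\lambda^m,\qquad
\|\ell_m-\ell_0\circ Df^{-m}(x)\|\le\lambda^m.
\end{equation*}
Write $e_{k,m}=v^s+v^u$ with $v^s\in E^s_x$ and $v^u\in E^u_x$. Applying the first estimate to $v^s$ and the second to~$v^u$, we find
\begin{equation*}
1=\ell_m(v^s)+\ell_m(v^u)\le2C(C+1)\lambda^m.
\end{equation*}
This is false for large~$m$.

Next, fix $t\in(0,1/2)$. Put $x_i:=q_{k,i}+te_{k,i}$ for $0\le i\le k$, and extend this segment in both directions by iterating $f$ and $f^{-1}$. For $0\le i<k$,
\begin{equation*}
f(x_i)=x_{i+1}+(t-\psi(t))e_{k,i+1},
\end{equation*}
so we obtain a $(t-\psi(t))$-pseudo-orbit. Suppose that it is $t/2$-shadowed by the orbit of~$y$. Then $t/2\le\|Qf^i(y)-q_{k,i}\|\le3t/2$ for $0\le i\le k$, and $\alpha_{k,0}(y)\ge t/2$. By~\eqref{alpha},
\begin{equation*}
\frac{3t}2\ge\alpha_{k,k}(f^k(y))\ge\Bigl(2-\max_{[t/2,\,3t/2]}\beta\Bigr)^k\,\frac t2,
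\end{equation*}
which is false for large~$k$. Since $t-\psi(t)$ is positive and vanishes to infinite order at~$0$, the map $f$ does not have the H\"older shadowing property.
\medskip

\textit{(iii)} Let $1<s<2$. Choose $\rho,\mu\in(0,1)$ such that $0<2-s\beta\le\mu$ on $[0,\rho]$. Then $\beta>1/2$ on $[0,\rho]$. For $\tau>0$, put
\begin{equation*}
g_\tau(x):=f_s(x)+\tau\sum_{k\in\N}\beta(\|Qx-q_{k,k}\|)\,e_{k,k+1}.
\end{equation*}
For small $\tau$ we have $g_\tau\in\D(X)$, and $\|g_\tau-f_s\|_{C^1}\to0$ as $\tau\to0$. Suppose that $g_\tau\circ H=H\circ f_s$ and $\|H-I\|_\infty\le\rho$. The numbers $\alpha_i:=\alpha_{k,i}(H(q_{k,i}))$ satisfy $|\alpha_i|\le\rho$. By~\eqref{alpha},
\begin{equation*}
|\alpha_k|\le\mu^k\rho,\qquad \alpha_{k+1}\ge2\alpha_k+\tau/2,\qquad \alpha_{2k}=2^{k-1}\alpha_{k+1}.
\end{equation*}
Hence $\tau/2\le2\mu^k\rho+2^{1-k}\rho$ for every~$k$, which is impossible. Thus $f_s$ is not structurally stable.
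\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $(\mathbf e_j)_{j\in\Z}$ be an orthonormal basis of~$X$. Let $M$ and $N$ be the closed spans of $\{\mathbf e_j:j<0\}$ and $\{\mathbf e_j:j\ge0\}$, respectively, and use the norm $\max\{\|Px\|,\|Qx\|\}$. Define $V\mathbf e_j:=\mathbf e_{j+1}$ for $j\ge0$, and
\begin{equation*}
T\mathbf e_j:=\begin{cases}2\mathbf e_{j-1},&j\ge1,\\ \frac12\mathbf e_{j-1},&j\le0.\end{cases}
\end{equation*}
Then~\eqref{Tdef} holds, so the preceding proof gives all the conclusions of Theorem~\ref{thm1}.

If $x$ and $y$ are finitely supported, their iterates under $T$ decay exponentially in both directions. Hence $x+T^{-n}y\to x$ and $T^n(x+T^{-n}y)\to y$ as $n\to\infty$, which shows that $T$ is mixing. Moreover, the periodic points $\sum_{j\in\Z}T^{jn}x$ converge to~$x$ as $n\to\infty$. Both properties pass to $f_1$ by conjugacy. The last assertion follows from Theorem~\ref{thm1}(ii).
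\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $X=\ell^2(J)$, with standard basis $(\mathbf e_j)$, where
\begin{equation*}
J:=\{(k,i):k\in\N,\ i\in\Z/2k\Z\},\qquad \pi(k,i):=(k,i+1).
\end{equation*}
Put $J_0:=\{(k,i):k\in\N,\ 0\le i<k\}$. Let $F$ be given by~\eqref{Fdef}, and let $U$ be the isometry with $U\mathbf e_j=\mathbf e_{\pi(j)}$. Put $o_j:=2p\mathbf e_j$ and define
\begin{equation*}
f(x):=F\Bigl(x+\sum_{j\in J_0}b(x-o_j)\Bigr),\qquad\Lambda:=\{o_j:j\in J\}.
\end{equation*}
The function $t+\psi(t)$ has a positive derivative and maps $[0,1]$ onto itself. Hence $f$ is a $C^\infty$ element of~$\D(X)$. It agrees with $F$ outside the unit balls about the points~$o_j$. For $\|v\|\le5$,
\begin{equation}\label{local}
f(o_j+v)=o_{\pi(j)}+\begin{cases}\frac12U(v+b(v)),&j\in J_0,\\ \frac12Uv,&j\notin J_0.\end{cases}
\end{equation}

The set $\Lambda$ is closed and bounded. The point $o_{(k,i)}$ has period $2k$, and $Df^{2k}=2^{-k}U^{2k}$ there, so its orbit is hyperbolic and attracting. At the point $o_{(2m,m)}$, both $Df^m$ and $Df^{-m}$ are isometries. If $C\lambda^m<1$, the estimates in Definition~\ref{ghdef} force both subspaces at that point to be trivial. Thus $f$ is not generalized hyperbolic on~$\Lambda$.

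We now prove strong structural stability. Choose $\eta_1\in(0,1/8]$ which satisfies $\eta_1\Lip(f^{-1})<1$ and can serve as $\eta$ in Definition~\ref{stabdef}(b) for~$F$. Let $0<\epsilon\le1/2$. By Proposition~\ref{prop6}, there is a positive $\delta\le(\epsilon-\omega(\epsilon))/2$ with the following property. Whenever $\Lip(\Delta)\le\eta_1$ and $\|\Delta\|_\infty\le\delta$, there is a homeomorphism $H_0$ such that
\begin{equation*}
(F+\Delta)\circ H_0=H_0\circ F,\qquad\|H_0-I\|_\infty\le\epsilon.
\end{equation*}
Fix such a~$\Delta$ and put $g:=f+\Delta$.

Let $A_j$ be the closed ball of radius $4$ about~$o_j$, and let $A:=\bigcup_jA_j$. The balls are disjoint and $A$ is closed. By~\eqref{local}, both $f$ and $g$ map $A_j$ into the ball of radius $5/2$ about $o_{\pi(j)}$. For $j=(k,i)$, the Lipschitz constants of $f^{2k}$ and $g^{2k}$ on~$A_j$ are at most $(\frac98\cdot\frac58)^k<1$. Consequently, as $n\to\infty$, the sets $f^n(A_{\pi^{-n}(j)})$ shrink to~$o_j$, and the sets $g^n(A_{\pi^{-n}(j)})$ shrink to a point $o'_j$. These points satisfy $g(o_j')=o'_{\pi(j)}$ and $\|o'_j-o_j\|\le5/2$. Put $\Lambda':=\{o'_j:j\in J\}$.

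The backward $f$-orbit of any $x\notin\Lambda$ eventually leaves $A$ and does not return. The same holds for the backward $g$-orbit of any $y\notin\Lambda'$. For such points, define
\begin{equation*}
H(x):=g^nH_0f^{-n}(x),\qquad K(y):=f^nH_0^{-1}g^{-n}(y),
\end{equation*}
where $n\ge0$ is chosen so that $f^{-n}(x)\notin A$, respectively $g^{-n}(y)\notin A$. On the $\epsilon$-neighborhood of $X\setminus A$, we have $f=F$ and $g=F+\Delta$, so the definitions do not depend on~$n$. This neighborhood is disjoint from $\Lambda\cup\Lambda'$. It follows that $H\colon X\setminus\Lambda\to X\setminus\Lambda'$ and $K$ are mutually inverse continuous maps, and that $g\circ H=H\circ f$.

If $x\notin A$, then $H=H_0$ at both $x$ and $f(x)$. If $x\in A\setminus\Lambda$ and $\|H(x)-x\|\le\epsilon$, then~\eqref{local} and Proposition~\ref{prop1} give
\begin{equation*}
\|H(f(x))-f(x)\|=\|g(H(x))-f(x)\|\le\tfrac12(\epsilon+\omega(\epsilon))+\delta\le\epsilon.
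\end{equation*}
By induction along orbits, $H$ moves every point by at most~$\epsilon$. The same is then true of~$K$.

Finally, set $H(o_j):=o'_j$ and $K(o'_j):=o_j$. Fix $n\in\N$. If $x\notin\Lambda$ is sufficiently close to~$o_j$, then $f^{-n}(x)$ lies within distance $3$ of $o_{\pi^{-n}(j)}$, and hence $H(x)\in g^n(A_{\pi^{-n}(j)})$. These sets shrink to~$o'_j$, so $H$ is continuous at~$o_j$. The same argument shows that $K$ is continuous at~$o'_j$. Thus $H$ is a homeomorphism of~$X$ satisfying~\eqref{conj}.
\end{proof}

In the last proof, Step~2 is a uniform version of the perturbation of derivatives introduced by Franks~\cite{F}. Step~3 is a scalar form of Ma\~n\'e's criterion~\cite{M1} in terms of the adjoint cocycle.

\begin{proof}[Proof of Theorem~\ref{thm4}]
Choose $R\ge1$ with $R^{-1}\le f'\le R$. Fix a $C^\infty$ function $\vartheta$, supported in $[-1,1]$, which equals $1$ on $[-1/2,1/2]$.
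\medskip

\textit{Step 1. There are $\rho,\mu\in(0,1)$ such that, if $|f(x)-x|\le\rho$, then either $(f^n)'(x)\le\mu^n$ for all $n\in\N$, or $(f^{-n})'(x)\le\mu^n$ for all $n\in\N$.}

We first show that $|f(x)-x|+|f'(x)-1|$ is bounded below by some $c\in(0,1]$. Otherwise, for every $t>0$ there is a point $x_t$ at which this sum is at most~$t^2$. Since $f'$ is uniformly continuous, we have $|f'-1|=o(1)$ and $|f(x)-x|=o(t)$ on $[x_t-t,x_t+t]$ as $t\to0$. Hence the maps
\begin{equation*}
g(x):=f(x)+\vartheta\bigl((x-x_t)/t\bigr)(x-f(x))
\end{equation*}
converge to $f$ in $\D(\R)$. Each of them is the identity on $[x_t-t/2,x_t+t/2]$, whereas $g+\tau$ has no fixed point in that interval for $\tau\ne0$. Thus $g$ is not structurally stable, contrary to the assumption.

Choose $r\in(0,1]$ such that $|f'(x)-f'(y)|\le c/4$ for $|x-y|\le r$, and put $\rho:=cr/4$. If $|f(x)-x|\le\rho$, then $f'-1$ has constant sign and modulus at least $c/2$ on $[x-r,x+r]$. This interval therefore contains a fixed point~$x^*$. The segment between $x$ and $x^*$ is mapped into itself by $f$ if $f'<1$ there, and by $f^{-1}$ if $f'>1$ there. The assertion follows with $\mu:=(1+c/2)^{-1}$.
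\medskip

\textit{Step 2. There is $k\in\N$ such that every $x\in\R$ satisfies $(f^n)'(x)<1/2$ for some $n$ with $|n|\le k$.}

Suppose, on the contrary, that there are points $x^k$ with $(f^n)'(x^k)\ge1/2$ for all $|n|\le k$. For fixed $n$ and all large~$k$, we have $|f^{n+1}(x^k)-f^n(x^k)|>\rho$. Otherwise, by Step~1, one of the numbers $(f^{\pm k})'(x^k)$ would be at most $R^{|n|}\mu^{k-|n|}<1/2$.

We choose points $p_m$, $m\in\N$, as follows. If $(x^k)$ has an accumulation point, let every $p_m$ be that point. If not, then $|f^n(x^k)|\to\infty$ for each~$n$, and we choose the $p_m$ inductively among the $x^k$, with $k$ large. Orbits of~$f$ are monotone. In both cases we can therefore arrange that the points
\begin{equation*}
z_{m,n}:=f^n(p_m),\qquad |n|\le m,
\end{equation*}
form a set $\Sigma$ whose distinct elements are at distance at least~$\rho$, that each point $z_{m,n}$ determines~$n$, and that $(f^n)'(p_m)\ge1/2$ for $|n|\le m$.

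Put $\sigma(z_{m,n}):=1$ for $n\ge0$ and $\sigma(z_{m,n}):=-1$ for $n<0$. For small $\delta>0$, the map
\begin{equation*}
g(x):=f(x)+\delta\sum_{z\in\Sigma}\sigma(z)f'(z)\,\frac\rho3\,\psi\Bigl(\frac{3(x-z)}\rho\Bigr)
\end{equation*}
is close to $f$ in $\D(\R)$, and hence structurally stable. We have $g'\le2R$. On~$\Sigma$, we have $g=f$ and $g'=(1+\delta\sigma)f'$. Therefore
\begin{equation}\label{twosided}
(g^{m})'(p_m)\ge\tfrac12(1+\delta)^m,\qquad (g^{-m})'(p_m)\ge\tfrac12(1+\delta)^m.
\end{equation}
Choose $\epsilon\in(0,\rho/6]$ such that $g'(x)/g'(y)\le(1+\delta)^{1/2}$ for $|x-y|\le\epsilon$. Put
\begin{equation*}
\tilde g(x):=g(x)+\tau\sum_{z\in\{p_m:\,m\in\N\}}\vartheta\Bigl(\frac{3(x-z)}\rho\Bigr).
\end{equation*}
For small $\tau>0$, there is $H$ with $\tilde g\circ H=H\circ g$ and $\|H-I\|_\infty\le\epsilon$. The points $y_n:=H(z_{m,n})$ satisfy $y_1=g(y_0)+\tau$, and $y_{n+1}=g(y_n)$ for $-m\le n<m$, $n\ne0$. We also have $|y_{\pm m}-z_{m,\pm m}|\le\epsilon$. The mean value theorem and~\eqref{twosided} then give
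\begin{equation*}
|y_0-z_{m,0}|\le2\epsilon(1+\delta)^{-m/2},\qquad |y_1-z_{m,1}|\le4R\epsilon(1+\delta)^{-m/2}.
\end{equation*}
Thus $\tau=y_1-g(y_0)\le8R\epsilon(1+\delta)^{-m/2}$ for all~$m$, a contradiction.
\medskip

\textit{Step 3. The map $f$ is generalized hyperbolic.}

Choose a point $x$ on each orbit, and put
\begin{equation*}
w_n:=\frac1{(f^n)'(x)},\qquad \bar w_j:=\max\{w_n:jk\le n<(j+1)k\}.
\end{equation*}
By Step~2, for each $n$ there is $n'$ with $|n'-n|\le k$ and $w_{n'}>2w_n$. Hence
\begin{equation*}
2\bar w_j<\max\{\bar w_{j-1},\bar w_{j+1}\},\qquad j\in\Z.
\end{equation*}
In particular, $\bar w_{j+1}>2\bar w_j$ implies $\bar w_{j+2}>2\bar w_{j+1}$. So there is $j_0\in\Z\cup\{\pm\infty\}$ such that $\bar w_{j+1}>2\bar w_j$ for $j\ge j_0$, and $\bar w_{j-1}>2\bar w_j$ for $j<j_0$.

At the point $f^n(x)$, put $(E^s,E^u):=(\R,\{0\})$ if $n\ge j_0k$, and $(E^s,E^u):=(\{0\},\R)$ otherwise. This is well defined. Indeed, the only periodic points of $f$ are fixed points, and at a fixed point $(w_n)$ is geometric, so that $j_0=\pm\infty$. The inclusions in Definition~\ref{ghdef} clearly hold. Within each block, $w_n$ varies by a factor of at most~$R^k$. Therefore, for $m\in\N$,
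\begin{equation*}
(f^m)'(f^n(x))=\frac{w_n}{w_{n+m}}\le2R^k2^{-m/k}\qquad\text{if }n\ge j_0k,
\end{equation*}
and the same bound holds for $(f^{-m})'(f^n(x))$ if $n<j_0k$. Thus $f$ is generalized hyperbolic with $C=2R^k$ and $\lambda=2^{-1/k}$.
\end{proof}

\end{document}
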